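\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dom}{Dom}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\P{\mathcal P}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title{On pseudocyclic association schemes of subquadratic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rank $Ck^{13/7}(\log k)^{2/7}$, where $C$ is an absolute constant, is enough to force a pseudocyclic association scheme of valency $k>1$ to be a separable Frobenius scheme. The best earlier bounds were quadratic in~$k$. The main step is a theorem on cliques in strongly regular graphs with Latin square parameters, which holds below the range of the theorems of Bruck and Metsch.
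\end{abstract}

\maketitle

\section{Introduction}

An association scheme is {\it pseudocyclic of valency $k$} if the multiplicity of each of its nonprincipal irreducible characters is $k$ times the degree of that character (the background we need is in Section~\ref{s:back}). If such a scheme has $n$ points, then its rank is $1+(n-1)/k$. The basic examples are the {\it Frobenius schemes}, formed by the orbitals of Frobenius groups.

Muzychuk and Ponomarenko \cite{MP} proved that for $k>1$ there are no other examples of rank at least $4(k-1)k^3$. They also proved that these schemes are {\it separable}, and so are determined by their intersection numbers. Chen and Ponomarenko \cite[Corollary~1.4]{CP} showed that rank greater than $1+6(k-1)^2$ already forces the scheme to be Frobenius. A criterion of Ponomarenko \cite[Theorem~5.1]{P} gives separability for $n>3k(k-1)^2$, that is, from rank about $3k^2$. To our knowledge no subquadratic bound was known for either property. Our main result gives one for both.

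\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that every pseudocyclic scheme of valency $k>1$ and rank at least $Ck^{13/7}(\log k)^{2/7}$ is a separable Frobenius scheme.
\end{theorem}

We do not compute $C$, so the improvement concerns large $k$. Non-Desarguesian affine planes give non-schurian pseudocyclic schemes of rank $k+3$ \cite{MP}, and one would like to know whether a linear bound is true. We do not settle this; see Section~\ref{s:misc} for a limit of our method.

Schemes of prime degree are pseudocyclic by a theorem of Hanaki and Uno \cite{HU}. This gives the first corollary.

\begin{corollary}
A scheme of prime degree and valency $k>1$ is schurian and separable if its rank is at least $Ck^{13/7}(\log k)^{2/7}$.\qed
\end{corollary}

Let $d(G)$ be the greatest length of a chain of subgroups in the kernel of a Frobenius group $G$ that are invariant under a complement. Ponomarenko and Ryabov \cite{PR} proved that the scheme of $G$ is separable if $d(G)\ge4$. For $d(G)=3$ they left open whether a non-Frobenius scheme can have the same intersection numbers. Theorem~\ref{t:main} reduces this question to finitely many groups.

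\begin{corollary}\label{c:chain}
Only finitely many Frobenius groups $G$ with $d(G)\ge3$ have a non-separable scheme.
\end{corollary}

The proof of Theorem~\ref{t:main} treats isomorphisms as cliques. By an {\it $L_k(n)$-graph} we mean a strongly regular graph with $n^2$ vertices, degree $k(n-1)$, and
$$
\lambda=n-2+(k-1)(k-2),\qquad \mu=k(k-1).
$$
Each algebraic isomorphism of a pseudocyclic scheme defines such a graph, and the isomorphisms inducing it are the cliques of size $n$. An $L_k(n)$-graph is the collinearity graph of a net when $n$ exceeds a polynomial in $k$ of degree four (Bruck \cite{B}), and even one of degree three (Metsch \cite{M}). Babai and Wilmes \cite{BW} gave a short proof of an asymptotic form of Metsch's theorem; for these graphs it requires $k^3=o(n)$. The cubic range corresponds to quadratic rank. We obtain a weaker conclusion than Metsch, but in a larger range.

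\begin{theorem}\label{t:graph}
For each $\eps>0$ there is a constant $C_\eps$ with the following property. If $k>1$ and $n\ge C_\eps k^{20/7}(\log k)^{2/7}$, then in any $L_k(n)$-graph all but a fraction $\eps$ of the edges lie in cliques of size at least $(1-\eps)n$.
\end{theorem}

Section~\ref{s:graph} introduces the graph of an algebraic isomorphism. Theorem~\ref{t:graph} is proved in Sections~\ref{s:triples} and~\ref{s:cliques}, by estimating from both sides the number of triangles in the common neighbourhoods of independent triples. In Section~\ref{s:final} we compose the resulting cliques as partial automorphisms, show that they are defined everywhere, and deduce Theorem~\ref{t:main}.

Some of the ingredients are borrowed. The use of the least eigenvalue to control large cliques goes back to Hoffman; see \cite{GKP} for a recent form. The rank argument in Lemma~\ref{l:orbit} is of the kind used by Bose and Neumaier \cite{N}, and Lemma~\ref{l:group} is a standard small doubling argument. Entrywise cubes of a semidefinite matrix, which appear in Lemma~\ref{l:few}, are familiar from the Krein conditions and were applied to cliques in \cite{JMTZ}.

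\medskip
{\bf Notation.}
In a graph, $N(x_1,\ldots,x_j)$ is the set of common neighbours of $x_1,\ldots,x_j$, and $x\sim y$ denotes adjacency. Edges, triangles and independent triples are ordered tuples of distinct vertices. The number of (ordered) edges inside a set $X$ is $E(X)$. We write $a\gtrsim b$ for $b=O(a)$. For relations $g$ and $h$, the composition is $g\cdot h$, the transpose of $g$ is $g^*$, and $\alpha g=\{\beta:(\alpha,\beta)\in g\}$.

\section{The graph of an algebraic isomorphism}\label{s:graph}

\subsection{Parameters}
Let $\X=(\Omega,S)$ be a pseudocyclic scheme of degree $n$ and valency $k>1$. Let $\varphi:s\mapsto s'$ be an algebraic isomorphism from $\X$ to a scheme $\X'=(\Omega',S')$. Define a graph $\Gamma_\varphi$ on $\Omega\times\Omega'$ by
$$
(\alpha,\alpha')\sim(\beta,\beta')\quad\Leftrightarrow\quad \alpha\ne\beta\ \text{ and }\ r(\alpha,\beta)'=r(\alpha',\beta').
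$$
A vertex $(\alpha,\alpha')$ has exactly $k$ neighbours with any prescribed first coordinate $\beta\ne\alpha$, and the same holds for the second coordinate. For symmetric schemes and the identity map $\varphi$, the next lemma is a known construction of strongly regular graphs, see \cite{BCN}.

\begin{lemma}\label{l:srg}
$\Gamma_\varphi$ is an $L_k(n)$-graph.
\end{lemma}
\begin{proof}
The degree is $k(n-1)$. Take distinct vertices $(\alpha,\alpha')$ and $(\beta,\beta')$, and define $s,t\in S$ by $s=r(\alpha,\beta)$ and $t'=r(\alpha',\beta')$. The number of their common neighbours is
$$
\sum_{a,b\in S^\#}c_{ab}^s\,c_{ab}^t .
$$
If $s=1_\Omega$, this equals $k\sum_a c_{aa^*}^t=k(k-1)$ by Theorem~\ref{t:pc}. The case $t=1_\Omega$ is symmetric.

Let $s,t\in S^\#$. Then $c_{ab}^t=c_{tb^*}^a$, so the sum counts the pairs $(\gamma,\delta)$ with $\gamma\ne\alpha,\beta$, $\delta\in\alpha t$ and $r(\gamma,\delta)=r(\gamma,\beta)$. For $\delta\ne\beta$ the last equation has $k-1$ solutions $\gamma\in\Omega$. The point $\beta$ is not among them, and $\alpha$ is among them exactly when $s=t$. Hence the sum is $k(k-1)$ if $s\ne t$, and $n-2+(k-1)(k-2)$ if $s=t$.
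\end{proof}

\subsection{Cliques}
A clique $g$ of $\Gamma_\varphi$ is the same as an injection $\alpha\mapsto\alpha^g$ from a set $\dom(g)\subseteq\Omega$ to $\Omega'$ such that $r(\alpha,\beta)'=r(\alpha^g,\beta^g)$ for all $\alpha,\beta\in\dom(g)$. In particular $|g|\le n$, with equality exactly when $g$ is an isomorphism inducing~$\varphi$.

\begin{lemma}\label{l:extend}
If $g$ is a maximal clique of $\Gamma_\varphi$ and $|g|>n-n/k$, then $|g|=n$.
\end{lemma}
\begin{proof}
Put $\Delta=\dom(g)$ and $b=n-|g|$, and suppose that there is a point $\alpha\notin\Delta$. Each other point $\alpha_1\notin\Delta$ satisfies $r(\beta,\alpha_1)=r(\beta,\alpha)$ for exactly $k-1$ points $\beta$. Since $b+(b-1)(k-1)\le bk<n$, there is $\beta\in\Delta$ such that $\beta u\setminus\Delta=\{\alpha\}$, where $u=r(\beta,\alpha)$. The map $g$ takes $\beta u\cap\Delta$ onto $\beta^gu'\cap\Delta^g$. Therefore $\beta^gu'\setminus\Delta^g$ consists of a single point $\alpha'$.

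Let $\gamma\in\Delta$ and $v=r(\gamma,\alpha)$. The sets $\beta u\cap\gamma v$ and $\beta^gu'\cap\gamma^gv'$ have the same size, and $g$ matches their parts lying in $\Delta$ and $\Delta^g$. The first set contains $\alpha$. So the second has a point outside $\Delta^g$, which must be $\alpha'$. Thus $r(\gamma^g,\alpha')=r(\gamma,\alpha)'$ for all $\gamma\in\Delta$, and $(\alpha,\alpha')$ can be added to $g$, a contradiction.
\end{proof}

\section{Independent triples in an $L_k(n)$-graph}\label{s:triples}

\subsection{Conventions}
In this section and the next we consider an infinite sequence of $L_k(n)$-graphs with $k>1$ and
\begin{equation}\label{e:range}
k^{20}\log^2k=o(n^7).
\end{equation}
The index is suppressed, and statements are understood to hold for all but finitely many terms. All estimates are uniform in the vertices and cliques involved. By~\eqref{e:range},
$$
n\to\infty,\qquad k\le n^{0.35},\qquad \lambda=(1+o(1))n,\qquad \mu<k^2 .
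$$
There are $(1-o(1))n^3k$ edges and $O(n^4k)$ triangles.

The adjacency matrix $A$ has eigenvalues $k(n-1)$, $n-k$ and $-k$, the first two with multiplicities $1$ and $k(n-1)$. So $M=A+kI$ is positive semidefinite of rank at most $nk$. Fix vectors $\wh v$, indexed by the vertices, with Gram matrix $M$. For a set $X$ of vertices put $\wh X=\sum_{v\in X}\wh v$. Then
$$
\|\wh X\|^2=k|X|+E(X)\le |X|^2+k|X|,\qquad \ip{\wh v}{\wh X}\ge|N(v)\cap X| .
$$

Let $\P$ be the set of ordered pairs of distinct nonadjacent vertices. For $P\in\P$ put $q_P=\|\wh{N(P)}\|^2$. An edge lies in $N(P)$ for at most $\lambda^2$ pairs $P$, whence
\begin{equation}\label{e:q}
\sum_{P\in\P}q_P\le n^4k^3+n^3k\lambda^2=O(n^5k).
\end{equation}

\begin{lemma}\label{l:dense}
Let $a>0$ be a constant and $Z$ a set of $m$ vertices, where $k^2=o(m)$. If $E(Z)\ge am^2$, then $Z$ contains a clique of size at least $(a-o(1))m$.
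\end{lemma}
\begin{proof}
Put $\gamma=k^2/m$. For $z\in Z$ let $Z_z=N(z)\cap Z$, and let $\nu(z)$ be the number of pairs from $\P$ inside $Z_z$. Then $\sum_z\nu(z)\le\mu m^2\le\gamma m^3$. So $\nu(z)>\sqrt\gamma\, m^2$ for at most $\sqrt\gamma\, m$ vertices $z$, and among the others there is one with $|Z_z|\ge(a-\sqrt\gamma)m$. Delete from $Z_z$ the vertices having more than $am/4$ non-neighbours in $Z_z$; there are at most $4\sqrt\gamma\, m/a$ of them. Any two remaining vertices have at least $|Z_z|-2-am/2>\mu$ common neighbours, and so are adjacent.
\end{proof}

\subsection{Anchored vertices}
We say that a vertex $x$ is {\it anchored} to a set $\Lambda$ if at least $100k^2$ neighbours $u$ of $x$ satisfy $\ip{\wh u}{\wh\Lambda}\ge\frac45|\Lambda|$.

\begin{lemma}\label{l:anchor}
If $|\Lambda|\ge10k$, then the vertices anchored to $\Lambda$ are pairwise adjacent.
\end{lemma}
\begin{proof}
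Suppose that $(x,y)\in\P$ and both vertices are anchored to $\Lambda$. Let $X\subseteq N(x)$ and $Y\subseteq N(y)$ be the sets of neighbours from the definition. Put $a=\wh X/|X|$, $b=\wh Y/|Y|$ and $c=\wh\Lambda/|\Lambda|$. Then
$$
\|a\|^2\le1.01,\qquad \|b\|^2\le1.01,\qquad \|c\|^2\le1.1,\qquad \ip{a+b}{c}\ge1.6 .
$$
At most $\mu$ vertices $u\in X$ are adjacent to $y$, and for them $\ip{\wh u}{\wh Y}\le|Y|+k$. Any other $u\in X$ lies outside $Y\cup\{y\}$ and has at most $\mu$ neighbours in $Y$. Hence $\ip ab\le0.03$ and $\|a+b\|^2\le2.08$. Since $1.6^2>2.08\cdot1.1$, this contradicts the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The upper bound}
The next estimate is the key to the proof.

\begin{theorem}\label{t:triples}
With $I$ running over the independent triples,
$$
\sum_I|N(I)|^3=O(n^6k^2+n^5k^5\log k)=o(n^{17/2}k^{-5}).
$$
\end{theorem}
\begin{proof}
The second equality follows from $k^7\le n^{2.45}$ and~\eqref{e:range}. To prove the first, note that
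$$
\sum_I|N(I)|^2\le\sum_{y,y'}|N(y)\cap N(y')|^3\le n^2(nk)^3+n^3k\lambda^3+n^4k^6=O(n^6k).
$$
So the triples with $|N(I)|<10k$ contribute $O(n^6k^2)$. By Lemma~\ref{l:anchor}, every other triple $I$ has a vertex that is not anchored to $N(I)$. At the cost of a factor $3$ we may count only the triples in which this is true of the last vertex.

Fix $P=(w,w')\in\P$. Put $Y=N(P)$ and $\Lambda_z=N(z)\cap Y$. For $1\le s\le k^2$ let $T=T(s)$ be the set of vertices $z$ such that $(w,w',z)$ is an independent triple, $z$ is not anchored to $\Lambda_z$, and $|\Lambda_z|\ge s$. We claim that
\begin{equation}\label{e:weak}
|T(s)|\le 211\,k^4q_P/s^3 .
\end{equation}

Let $z\in T$, and consider the neighbours $z'\in T$ of $z$ with $|\Lambda_{z'}|\ge|\Lambda_z|$. Fewer than $100k^2$ of them satisfy $|\Lambda_{z'}\cap\Lambda_z|\ge\frac45|\Lambda_z|$, because $z$ is not anchored to $\Lambda_z$. For each of the others $|\Lambda_{z'}\setminus\Lambda_z|\ge s/5$. On the other hand, $z\notin Y$, and so
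$$
\sum_{z'\sim z}|\Lambda_{z'}\setminus\Lambda_z|=\sum_{y\in Y\setminus N(z)}|N(z,y)|\le\mu^2 .
$$
Thus $z$ has at most $100k^2+5k^4/s\le105k^4/s$ neighbours of the kind considered. It follows that $E(T)\le210|T|k^4/s$ and $\|\wh T\|^2\le211|T|k^4/s$. Now \eqref{e:weak} follows from
$$
s^2|T|^2\le\ip{\wh T}{\wh Y}^2\le\|\wh T\|^2q_P .
$$

Since $|\Lambda_z|\le\mu<k^2$, summing \eqref{e:weak} over the powers of two $s\le k^2$ gives
$$
\sum_{z\in T(1)}|\Lambda_z|^3=O(k^4q_P\log k).
$$
It remains to sum over $P$ and use~\eqref{e:q}.
\end{proof}

\section{Large cliques}\label{s:cliques}

Put $\ell=n^{0.21}$. A clique is called {\it large} if it is maximal and has at least $n/\ell=n^{0.79}$ vertices. A triangle is {\it covered} if it lies in a large clique. For an edge $e=(x,y)$ let $U(e)$ be the set of $w\in N(e)$ for which $(x,y,w)$ is not covered.

\subsection{Almost all triangles are covered}

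\begin{theorem}\label{t:cover}
$\sum_e|U(e)|=o(n^4k)$.
\end{theorem}
\begin{proof}
No set $U(e)$ contains a clique of size at least $n^{0.79}$. So by Lemma~\ref{l:dense},
\begin{equation}\label{e:sparse}
Z\subseteq U(e),\quad |Z|\gtrsim n^{0.8}\quad\Rightarrow\quad E(Z)\le|Z|^2/10 .
\end{equation}
Suppose that the theorem is false. Passing to a subsequence, we may assume that $\sum_e|U(e)|\gtrsim n^4k$. Then $|U(e)|\gtrsim n$ for a positive proportion of the edges. Let $D$ be the number of pairs $(P,e)$ with $P\in\P$ and $P\subseteq U(e)$. By \eqref{e:sparse} we have $D\gtrsim n^5k$, and clearly $D=O(n^5k)$.

Fix $P\in\P$ and put $Y=N(P)$. For $x\in Y$ let
$$
T_x=\{y\in Y:\ y\sim x,\ P\subseteq U(x,y)\},\qquad D_P=\sum_{x\in Y}|T_x| .
$$
Thus $D=\sum_PD_P$. Since $y\in T_x$ if and only if $x\in T_y$, and $|Y|<k^2$, we have
$$
\frac{D_P^2}{k^2}\le\sum_{y\in Y}|T_y|^2\le\sum_{y\in Y}|T_y|\,\ip{\wh y}{\wh Y}
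=\sum_{x\in Y}\ip{\wh T_x}{\wh Y}\le k\Bigl(q_P\sum_{x\in Y}\|\wh T_x\|^2\Bigr)^{1/2}.
$$
H\"older's inequality gives $D^4\le|\P|^2\sum_Pq_P\sum_PD_P^4/q_P$. Together with \eqref{e:q} this yields
$$
kD+\sum_P\sum_xE(T_x)=\sum_P\sum_x\|\wh T_x\|^2\ge\frac1{k^6}\sum_P\frac{D_P^4}{q_P}
\ge\frac{D^4}{k^6n^8\sum_Pq_P}\gtrsim\frac{n^7}{k^3}.
$$
Here $kD=O(n^5k^2)=o(n^7/k^3)$.

For a triangle $\tau=(x,y,y')$ put $Z_\tau=U(x,y)\cap N(y')$. If $(y,y')$ is an edge inside $T_x$, then $P\subseteq Z_\tau$. Therefore
$$
\sum_\tau|Z_\tau|^2\ge\sum_P\sum_xE(T_x)\gtrsim n^7/k^3 .
$$
There are $O(n^4k)$ triangles. So for a sufficiently small constant $\delta>0$, at least half of the sum on the left comes from the triangles with
$$
|Z_\tau|\ge\delta n^{3/2}k^{-2}\ge\delta n^{0.8}.
$$
By \eqref{e:sparse} such a set $Z_\tau$ contains at least $|Z_\tau|^3/2$ independent triples $I$, and for each of them $\tau\subseteq N(I)$. Consequently,
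$$
\sum_I|N(I)|^3\gtrsim n^{3/2}k^{-2}\cdot n^7k^{-3}=n^{17/2}k^{-5},
$$
contrary to Theorem~\ref{t:triples}.
\end{proof}

\subsection{Intersections of large cliques}

\begin{lemma}\label{l:large}
The following statements hold, where $C$ runs over the large cliques:
\begin{enumerate}
\item two distinct large cliques have fewer than $10k$ common vertices;
\item an edge $e$ lies in at most $2\ell$ large cliques, and $\sum_{C\supseteq e}|C|\le2n$;
\item $\sum_C|C|^3\le4n^4k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k^2=o(n/\ell)$, each vertex of a large clique is anchored to each subset of that clique. If $|C\cap C'|\ge10k$, then $C\cup C'$ is a clique by Lemma~\ref{l:anchor}, and $C=C'$. This proves~(1).

Take any $j\le2\ell+1$ large cliques containing $e$. Their union has at most $\lambda+2$ vertices. By (1) the sum of their sizes is at most $\lambda+2+5kj^2$, which is $(1+o(1))n$ because $k\ell^2\le n^{0.77}$. Hence $j\le(1+o(1))\ell$, and (2) follows. Finally, $\sum_C|C|^3\le2\sum_e\sum_{C\supseteq e}|C|$, which gives~(3).
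\end{proof}

\begin{theorem}\label{t:almost}
For any constant $\eps>0$, all but $o(n^3k)$ edges lie in cliques of size at least $(1-\eps)n$.
\end{theorem}
\begin{proof}
Call $(w,v,y,z)$ a {\it diamond} if $y\sim z$, $(w,v)\in\P$ and $w,v\in N(y,z)$. It suffices to show that there are $o(n^5k)$ diamonds. Indeed, then $E(N(e))\ge(1-\eps/2)\lambda^2$ for all but $o(n^3k)$ edges $e$, and Lemma~\ref{l:dense} applies to $N(e)$.

By Theorem~\ref{t:cover} we may ignore the diamonds in which $(w,y,z)$ or $(v,y,z)$ is not covered. For a large clique $C$ and a vertex $v\notin C$ put $t=|N(v)\cap C|$. Let $p=p(C,v)\le t^2$ be the number of edges $(y,z)$ inside $N(v)\cap C$ for which $(v,y,z)$ is covered. The number of remaining diamonds is at most $\sum_{C,v}|C|\,p(C,v)$.

Fix a constant $\eta>0$, and call $(C,v)$ {\it rich} if $t\ge\eta|C|/k$ and $p\ge\eta t^2$. For a fixed $C$,
$$
\sum_{v\notin C}t\le nk|C|,\qquad \sum_{v\notin C}t^2\le\lambda|C|^2+nk|C|\le2n|C|^2 .
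$$
So the sum of $p(C,v)$ over the $v$ with $(C,v)$ not rich is at most $3\eta n|C|^2$. By Lemma~\ref{l:large}(3), the pairs that are not rich contribute at most $12\eta n^5k$ in total.

Let $(C,v)$ be rich. Then $t\ge\eta n^{0.44}$, so $k=o(t)$ and $\ell^2=o(t)$. Let $C_1,C_2,\ldots$ be the large cliques containing $v$, and put
$$
b_i=|C\cap C_i|,\qquad b_{ij}=|C\cap C_i\cap C_j|,\qquad \sigma=\sum_ib_i^2\ge p\ge\eta t^2 .
$$
By the Cauchy--Schwarz inequality,
$$
\sum_{i,j}b_{ij}b_ib_j=\sum_{y\in N(v)\cap C}\Bigl(\sum_{i:\,y\in C_i}b_i\Bigr)^2\ge\frac{\sigma^2}t .
$$
The terms with $i=j$ add up to at most $10k\sigma\le\sigma^2/(2t)$. Since $\sum_{i,j}b_i^2b_j^2=\sigma^2$, a second application of the same inequality gives
$$
\sum_{i\ne j}b_{ij}^2\ge\frac{\sigma^2}{4t^2}\ge\frac{\eta^2t^2}4 .
$$
On the other hand, $\sum_{i\ne j}b_{ij}\le4\ell^2t=o(t^2)$ by Lemma~\ref{l:large}(2). Thus
$$
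Q(C,v):=\sum_{i\ne j}b_{ij}(b_{ij}-1)\ge\eta^2t^2/5\ge\eta^2p/5 .
$$

To bound the sum of $|C|\,Q(C,v)$ over the rich pairs, choose in turn an edge $(v,y)$, two distinct large cliques containing it, a vertex $z\ne y$ in their intersection, and a large clique $C$ containing $y$ and $z$, counted with weight $|C|$. By Lemma~\ref{l:large} the sum is at most
$$
n^3k\cdot4\ell^2\cdot10k\cdot2n=o(n^5k).
$$
Hence there are at most $(12\eta+o(1))n^5k$ diamonds. As $\eta$ is arbitrary, we are done.
\end{proof}

If Theorem~\ref{t:graph} failed for some $\eps$, there would be a sequence of counterexamples satisfying~\eqref{e:range}. So that theorem follows from Theorem~\ref{t:almost}.

\section{Schurity and separability}\label{s:final}

If Theorem~\ref{t:main} were false, there would be a sequence of counterexamples whose degrees $n$ and valencies $k>1$ satisfy~\eqref{e:range}. It therefore suffices to consider an arbitrary sequence of pseudocyclic schemes $\X=(\Omega,S)$ satisfying \eqref{e:range}, and to prove that all but finitely many of them are Frobenius and separable. By Lemma~\ref{l:srg}, the conventions and results of Sections~\ref{s:triples} and~\ref{s:cliques} apply to the graphs $\Gamma_\varphi$.

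\begin{lemma}\label{l:unique}
If two maximal cliques of $\Gamma_\varphi$, each of size at least $0.9n$, have two common vertices, then they coincide.
\end{lemma}
\begin{proof}
Both cliques contain an edge $e$, and so lie in the set $N(e)\cup e$ of size $(1+o(1))n$. Hence they have more than $\mu$ common vertices, and their union is a clique.
\end{proof}

\subsection{A group of partial automorphisms}
Until Subsection~\ref{ss:sep}, $\varphi$ is the identity map of $S$. If $g$ and $h$ are cliques, regarded as relations on $\Omega$, then so are $g^*$ and $g\cdot h$, and $|g\cdot h|\ge|g|+|h|-n$.

For $1\le i\le10$ let $\G_i$ be the set of maximal cliques of size at least $(1-i/100)n$. By Lemma~\ref{l:unique} they are edge-disjoint. Counting edges and using Theorem~\ref{t:almost}, we get
\begin{equation}\label{e:count}
|\G_1|\ge(1-o(1))nk,\qquad |\G_2|\le1.05nk,\qquad |\G_5|\le1.11nk .
\end{equation}
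If $g\in\G_i$, $h\in\G_j$ and $i+j\le10$, then $g\cdot h$ lies in a unique maximal clique $gh$, and $gh\in\G_{i+j}$.

\begin{lemma}\label{l:group}
The set $G=\G_2$ is a group with respect to this product.
\end{lemma}
\begin{proof}
Let $g\in\G_4$. For $h\in\G_1$ the cliques $(gh)h^*$ and $g$ both contain $g\cdot h\cdot h^*$, and so coincide by Lemma~\ref{l:unique}. Therefore $h\mapsto gh$ is an injection from $\G_1$ to $\G_5$. By \eqref{e:count} its image meets $\G_1$. If $gh\in\G_1$, then $g=(gh)h^*\in\G_2$. Thus $\G_4=\G_2$, and $G$ is closed under the product. By Lemma~\ref{l:unique} again, the product is associative, $1_\Omega$ is the identity, and $g^*$ is the inverse of~$g$.
\end{proof}

Call two points $\alpha,\alpha'$ equivalent if $(\alpha,\alpha')\in g$ for some $g\in G$; this is an equivalence relation on $\Omega$. Put $D_\alpha=\{g\in G:\alpha\in\dom(g)\}$. By averaging there is a point $\alpha_0$ with $|D_{\alpha_0}|\ge0.98|G|$. Let $\Omega_0$ be its class, and put
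$$
\Omega_1=\Omega\setminus\Omega_0,\qquad W=\Omega_0\times\Omega_0,\qquad W_g=g\cap W\quad(g\in G).
$$

\begin{lemma}\label{l:orbit}
We have $|\Omega_0|\ge0.95n$, and $|W_g|\ge0.93n$ for all $g\in G$. Each edge inside $W$ lies in exactly one set $W_g$, and each vertex of $W$ lies in exactly $k$ of them.
\end{lemma}
\begin{proof}
Let $(\alpha,\alpha')\in W$, and choose $g_1,g_2\in G$ containing $(\alpha_0,\alpha)$ and $(\alpha_0,\alpha')$, respectively. The map $g\mapsto g_1gg_2^*$ is a bijection from the elements of $G$ containing $(\alpha,\alpha')$ to those containing $(\alpha_0,\alpha_0)$. So all vertices of $W$ lie in the same number $m$ of elements of $G$. Hence
$$
|D_\alpha|=m|\Omega_0|=|D_{\alpha_0}|\ge0.98|G|,\qquad\alpha\in\Omega_0 .
$$
Since the elements of $G$ are edge-disjoint, $m(0.98n-1)\le k(n-1)$, and $m\le1.03k$. By \eqref{e:count} this gives $|\Omega_0|\ge0.95n$. Each $g\in G$ maps $\dom(g)\cap\Omega_0$ into $\Omega_0$, so $|W_g|\ge0.93n$.

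Let $(\alpha,\alpha')$ and $(\beta,\beta')$ be adjacent vertices of $W$, and let $s=r(\alpha,\beta)=r(\alpha',\beta')$. By Lemma~\ref{l:unique} the pairs $(\alpha^g,\beta^g)$ with $g\in D_\alpha\cap D_\beta$ are distinct. They belong to $s$, and their number is at least $0.96|G|>nk/2=|s|/2$. The same holds for $(\alpha',\beta')$. So $(\alpha^g,\beta^g)=(\alpha'^h,\beta'^h)$ for some $g,h\in G$, and $gh^*$ contains the given edge. No other element of $G$ contains it, by Lemma~\ref{l:unique}.

Let $M_W$ be the submatrix of $M$ indexed by $W$, and $\chi_g$ the characteristic vector of $W_g$. We have shown that
\begin{equation}\label{e:gram}
\sum_{g\in G}\chi_g\chi_g^T=M_W+(m-k)I .
\end{equation}
Therefore $(m-k)I$ has rank at most $|G|+nk<|W|$. Thus $m=k$.
\end{proof}

\subsection{Points outside the main class}

\begin{lemma}\label{l:few}
$|\Omega_1|=O(k^4/n)=o(n/k)$.
\end{lemma}
\begin{proof}
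Put $c_g=\wh W_g/|W_g|$ and consider the tensor
$$
\Theta=\sum_{y\in W}\wh y^{\,\otimes3}-\sum_{g\in G}|W_g|\,c_g^{\otimes3}.
$$
Let $\Sigma=\sum_g|W_g|^2$. By Lemma~\ref{l:orbit}, the first sum in $\Theta$ has squared norm
$$
k^3|W|+E(W)\le n^2k^3+\Sigma .
$$
The inner product of the two sums is at least $\Sigma$, because $\ip{\wh y}{c_g}$ is always nonnegative and is at least $1$ for $y\in W_g$.

To estimate the second sum, note that $|W_g|^2\|c_g\|^6=|W_g|^2+O(nk)$. For $g\ne h$, formula \eqref{e:gram} with $m=k$ and Lemma~\ref{l:unique} give
$$
\ip{\wh W_g}{\wh W_h}=\sum_{f\in G}|W_f\cap W_g|\,|W_f\cap W_h|\le n+\sum_{f\in G}|W_f\cap W_g|\le(k+1)n .
$$
Thus $\ip{c_g}{c_h}=O(k/n)$. As $|G|=O(nk)$, the second sum has squared norm at most $\Sigma+O(n^2k^2+nk^5)$. The terms $\Sigma$ cancel, and we obtain
\begin{equation}\label{e:theta}
\|\Theta\|^2=O(n^2k^3).
\end{equation}

Now let $Z=\Omega_1\times\Omega_0$ and $v\in Z$. The number $d$ of neighbours of $v$ in $W$ satisfies
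$$
d\ge k(n-1)-2k|\Omega_1|\ge0.89nk .
$$
The vertex $v$ lies in no $g\in G$. Since $g$ is a maximal clique, some vertex of $g$ is not adjacent to $v$, and so $t_g=|N(v)\cap W_g|$ is at most $\mu$. Also $\sum_gt_g=kd$ by Lemma~\ref{l:orbit}. Therefore
$$
\ip{\wh v^{\,\otimes3}}{\Theta}=d-\sum_{g\in G}\frac{t_g^3}{|W_g|^2}\ge d\Bigl(1-\frac{k^5}{(0.93n)^2}\Bigr)\ge\frac{nk}2 .
$$
Each vertex has at most $k|\Omega_1|$ neighbours in $Z$, whence
$$
\Bigl\|\sum_{v\in Z}\wh v^{\,\otimes3}\Bigr\|^2=k^3|Z|+E(Z)\le|Z|\,(k^3+k|\Omega_1|).
$$
By the Cauchy--Schwarz inequality and \eqref{e:theta} it follows that $|Z|=O(k^4+k^2|\Omega_1|)$. Since $|Z|\ge0.95n|\Omega_1|$ and $k^2=o(n)$, we get $|\Omega_1|=O(k^4/n)$. Finally, $k^5=o(n^2)$.
\end{proof}

\subsection{Schurity}

\begin{theorem}\label{t:frob}
$\X$ is a Frobenius scheme.
\end{theorem}
\begin{proof}
Let $w\in W$. It has at least $k(n-1)-2k|\Omega_1|$ neighbours in $W$, and they are covered by the $k$ elements of $G$ containing $w$. By Lemma~\ref{l:few},
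$$
\sum_{g\ni w}(n-|g|)\le2k|\Omega_1|=o(n).
$$
So all but $o(k)$ of these $k$ elements have size greater than $n-n/k$, and are automorphisms of $\X$ by Lemma~\ref{l:extend}. Letting $w$ run over $\{\alpha_0\}\times\Omega_0$, we see that
$$
|\aut(\X)|\ge(1-o(1))k|\Omega_0|>nk/2 .
$$
By Lemma~\ref{l:unique} only the identity automorphism fixes two points. Hence $\aut(\X)$ acts semiregularly on each $s\in S^\#$. As $|s|=nk$, the action is regular. Thus $\X$ is the scheme of the transitive group $\aut(\X)$, whose point stabilizers have order $k>1$ and whose two-point stabilizers are trivial. This is a Frobenius group.
\end{proof}

\subsection{Separability}\label{ss:sep}

\begin{theorem}\label{t:sep}
$\X$ is separable.
\end{theorem}
\begin{proof}
For each term of the sequence take any algebraic isomorphism $\varphi$ from $\X$ to a scheme $\X'$. By Theorem~\ref{t:pc}, $\X'$ is pseudocyclic with the same $n$ and $k$. So both schemes are Frobenius by Theorem~\ref{t:frob}. By Theorem~\ref{t:almost}, $\Gamma_\varphi$ has a maximal clique $f$ of size at least $0.99n$.

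Let $g\in\aut(\X)$. Then $f^*\cdot g\cdot f$ is a clique of size at least $0.98n$ in the graph of the identity map of $S'$. Since $\X'$ is schurian, any edge of this clique lies in some $g'\in\aut(\X')$. By Lemma~\ref{l:unique} the whole clique lies in $g'$. It follows that the maximal cliques $f$ and $g\cdot f\cdot(g')^*$ of $\Gamma_\varphi$ have at least $0.98n$ common vertices, and so coincide. In particular, $\dom(f)$ is $g$-invariant. As $\aut(\X)$ is transitive, $\dom(f)=\Omega$. Thus $f$ is an isomorphism inducing~$\varphi$.
\end{proof}

Theorems~\ref{t:frob} and~\ref{t:sep} complete the proof of Theorem~\ref{t:main}.

\section{Miscellaneous}\label{s:misc}

\subsection{Proof of Corollary~\ref{c:chain}}
Let $G$ have kernel $H$ of order $n$ and a complement $K$ of order $k$. Let $1=H_0<H_1<H_2<H_3=H$ be $K$-invariant subgroups. The group $K$ acts semiregularly on $H_i\setminus H_{i-1}$, and $k$ is coprime to $n$. So $k$ divides $|H_i:H_{i-1}|-1$, and $n\ge(k+1)^3$. The scheme of $G$ is therefore pseudocyclic of valency $k$ and rank greater than $k^2$. If it is not separable, then by Theorem~\ref{t:main} its rank is less than $Ck^{13/7}(\log k)^{2/7}$. This bounds $k$, and hence also $n$.\qed

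\subsection{A limit of the method}
The exponent $20/7$ in Theorem~\ref{t:graph} cannot be replaced by a number less than $8/3$. Indeed, the affine half spin graph $VD_{5,5}(q)$ is an $L_k(n)$-graph with $n=q^8$ and $k=q^3+1$, and its cliques have at most $q^5$ vertices \cite[Chapter~3]{BvM}. So an argument that finds cliques using only the strong regularity of $\Gamma_\varphi$ cannot lower the exponent in Theorem~\ref{t:main} below $5/3$. These graphs are not of the form $\Gamma_\varphi$, because $k$ does not divide $n-1$, so they do not exclude a linear bound on the rank. We do not know the optimal exponent in either theorem.

\section{Schemes and permutation groups}\label{s:back}

\subsection{Definitions}
A {\it scheme} is a pair $\X=(\Omega,S)$, where $\Omega$ is a finite set and $S$ is a partition of $\Omega\times\Omega$ with the following properties: $S$ contains the diagonal $1_\Omega$, it is closed under transposition, and for $a,b,s\in S$ the {\it intersection number} $c_{ab}^s=|\alpha a\cap\beta b^*|$ is the same for all $(\alpha,\beta)\in s$. The {\it degree} of $\X$ is $|\Omega|$ and its {\it rank} is $|S|$. We write $r(\alpha,\beta)$ for the element of $S$ containing $(\alpha,\beta)$, and put $S^\#=S\setminus\{1_\Omega\}$. The {\it valency} of $s\in S$ is the number $|\alpha s|$, which does not depend on $\alpha$. If $a$ and $t$ have equal valencies, then counting triangles gives $c_{ab}^t=c_{tb^*}^a$.

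\subsection{Isomorphisms}
The group $\aut(\X)$ consists of the permutations of $\Omega$ that preserve every $s\in S$. The scheme is {\it schurian} if each $s\in S$ is an orbit of this group. It is {\it Frobenius} if $S$ is the set of orbits on $\Omega\times\Omega$ of a Frobenius group, that is, of a transitive nonregular permutation group in which only the identity fixes two points.

An {\it algebraic isomorphism} from $\X$ to $\X'=(\Omega',S')$ is a bijection $s\mapsto s'$ from $S$ to $S'$ that preserves the intersection numbers. It also preserves the diagonal, transposition, the valencies and the degree. It is {\it induced} by a bijection $f:\Omega\to\Omega'$ if $r(\alpha,\beta)'=r(\alpha^f,\beta^f)$ for all $\alpha,\beta$. The scheme $\X$ is {\it separable} if every algebraic isomorphism from it is induced by a bijection.

\subsection{Pseudocyclic schemes}
We use the following results of Muzychuk and Ponomarenko \cite[Theorems~1.1 and~3.2]{MP}.

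\begin{theorem}\label{t:pc}
A scheme is pseudocyclic of valency $k$ if and only if every $s\in S^\#$ has valency $k$ and satisfies $\sum_{a\in S}c_{aa^*}^s=k-1$. The scheme of a Frobenius group with complement of order $k$ is pseudocyclic of valency~$k$.
\end{theorem}

The equality in this theorem says that for any distinct points $\alpha$ and $\beta$ there are exactly $k-1$ points $\gamma$ with $r(\gamma,\alpha)=r(\gamma,\beta)$.

\end{document}
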